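\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\ann}{(\mathbb{E}\times P)}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{Branching Brownian Motion among Random Obstacles:\\
A Short Proof of the Variational Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching Brownian motion in $\R^d$ with a general offspring law, moving
in a Poissonian trap field whose intensity decays like $|x|^{1-d}$. \"{O}z,
\c{C}a\u{g}lar and Engl\"{a}nder found a variational formula for the exponential decay of
the annealed probability that no trap is hit, given non-extinction. We give a short and
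self-contained proof. The upper bound comes from a single generating function
inequality, used at the two fixed points of the generating function. Neither a skeleton
decomposition nor a prior result on the speed of the process is needed. Their theorems
on the conditional speed and on the crossover also receive short proofs.
\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Poissonian traps \sep Hard obstacles \sep Generating
functions \sep Large deviations
\MSC[2010] 60J80 \sep 60K37 \sep 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}

A branching Brownian motion (BBM) can avoid a random field of traps by keeping its
population small, by travelling to where the traps are sparse, or by finding a large
region without traps. For a radially decaying Poissonian field, the best combination of
these is described by a variational formula \cite{EH2003,OCE2017}. Our purpose is to give
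an elementary proof of this formula for every offspring law with finite mean.

Let $Z=(Z(t))_{t\ge0}$ be a BBM in $\R^d$, $d\ge1$. Its particles move as independent
standard Brownian motions, and each is replaced at rate $\beta>0$ by a random number of
children, with law $\lambda$ on $\{0,1,2,\ldots\}$. We write $P_x,E_x$ when the initial
particle is at $x$, and $P,E$ when $x=0$. Let $N_t$ be the population size at time $t$,
let $\tau=\inf\{t:N_t=0\}$, and let $\Ext=\{\tau<\infty\}$ be the event of extinction.
The range up to time $t$ is $R(t)=\bigcup_{s\le t}\operatorname{supp}Z(s)$.

The \emph{trap points} form a Poisson process, independent of $Z$, with expectation
$\mathbb{E}$. Its mean measure $\nu$ has a continuous density such that, for some $l>0$,
\begin{equation}\label{intensity}
\frac{\dd\nu}{\dd x}\sim\frac{l}{|x|^{d-1}}\qquad\text{as }|x|\to\infty .
\end{equation}
A set containing no trap point is called \emph{vacant}. Let $K$ be the union of the closed
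balls of radius $a>0$ around the trap points, and let
$T=\inf\{t\ge0:R(t)\cap K\ne\emptyset\}$. The object of study is the annealed probability
$\ann(T>t)$.

For dyadic branching, its decay rate was found by Engl\"{a}nder \cite{E2000} in a uniform
field with $d\ge2$, and by Engl\"{a}nder and den Hollander \cite{EH2003} under
\eqref{intensity}. General offspring laws were treated in \cite{OC2013,O2016} for a uniform
field, and by \"{O}z, \c{C}a\u{g}lar and Engl\"{a}nder \cite{OCE2017} under
\eqref{intensity}. The three theorems below are all due to \cite{OCE2017}. The proof given
there splits the population into skeleton and doomed particles, and extends McKean's
speed theorem \cite{MK1975} to the conditioned process. For the upper bound, it then
conditions on the time at which the skeleton reaches a polynomial size, and discretizes
both this time and the position of a vacant ball. We know of no other proof in this
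generality. The later paper \cite{OE2019} takes the formula as an input, and \cite{O2018}
adapts the same method to a related problem.

We work instead with the quenched probability of the event $\{T>t\}\cup\Ext$. It satisfies a
recursive inequality involving only one Gaussian step and the generating function $F_L$
of $N_L$, where $L$ is a large fixed time. At the repelling fixed point $1$ of $F_L$, the
inequality shows that any trap within reach is hit with probability bounded away from
zero. At the attracting fixed point, it then becomes a linear contraction, with an error
term that is the probability of a vacant ball. Iteration and one Gaussian integral give
the upper bound. For the lower bound we repeat a single event of duration $L$, so that
doomed particles need no separate treatment. Beyond the branching property, we use only
the textbook facts on branching processes recalled in Sections 2 and 3.

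Several ideas are borrowed. The survival strategy behind the lower bound is that of
\cite{EH2003,OCE2017}. Lemma~\ref{comparison} is a version, for traps and with extinction
allowed, of an inequality of Fang \cite[Lemma 1]{F2012} for maxima of branching random
walks. The first step of Proposition~\ref{contraction} is a spreading argument in the
spirit of Biggins \cite{B1977} and Weinberger \cite{W1982}. A stronger hitting estimate for
$\lambda(0)=0$, which relies on results about the speed, is \cite[Lemma 1]{OE2019}. Iterating
along a Brownian path is a discrete form of the Feynman--Kac approach to the KPP equation
\cite{B1983}.

Section 2 states the results, and Section 3 contains two lemmas. Section 4 gives two
estimates on the spread of BBM and deduces the conditional speed. The variational formula
is proved in Section 5. Section 6, which is independent of Sections 3--5, solves the
variational problem.

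\section{Main Results}

Let $f(z)=\sum_j\lambda(j)z^j$. As in \cite{OCE2017}, we assume that $\mu=f'(1)<\infty$, and
we normalize by $\lambda(1)=0$. Put
\[
m=\mu-1,\qquad q=P(\Ext),\qquad \alpha=1-f'(q).
\]
If $m\le0$, then $q=1$. If $m>0$, then $q<1$ and $0<\alpha\le1$, and we set
$v=\sqrt{2\beta m}$. Write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, with
$B(x,r)=\emptyset$ for $r\le0$. Let $\ue=(1,0,\ldots,0)$, and define
\[
g_d(r,b)=\int_{B(0,r)}\frac{\dd x}{|x+b\ue|^{d-1}},\qquad
G(\eta,c)=\beta\alpha\eta+\frac{c^2}{2\eta}+l\,g_d\bigl(v(1-\eta),c\bigr).
\]
When $\eta=0$, the term $c^2/(2\eta)$ is read as $0$ if $c=0$, and as $\infty$ otherwise. The
rate is
\begin{equation}\label{I}
I=I(l,f,\beta,d)=\min_{\eta\in[0,1],\ c\in[0,\sqrt{2\beta}]}G(\eta,c).
\end{equation}

\begin{theorem}[Variational formula]\label{main}
For all $d,f,\beta,a,l$ as above, the following hold.
\begin{enumerate}
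\item If $\lambda(0)=0$, then $\displaystyle\lim_{t\to\infty}\frac1t\log\ann(T>t)=-I$.
\item If $\lambda(0)>0$ and $m>0$, then
$\displaystyle\lim_{t\to\infty}\frac1t\log\ann(T>t\mid\Ext^c)=-I$.
\item If $\lambda(0)>0$ and $m\le0$, then
$\displaystyle\lim_{t\to\infty}\ann(T>t)=\ann(T>\tau)>0$.
\end{enumerate}
\end{theorem}

The second theorem describes the minimizers. Let $s_d$ be the area of the unit sphere of
$\R^d$, with $s_1=2$, and put $l_{cr}^*=s_d^{-1}\sqrt{\beta/(2m)}$. Let $\gamma_1=\alpha$, and for
$d\ge2$ let
\[
M_d=\frac{1}{2s_dm}\max_{R>0}\,[g_d(R,0)-g_d(R,1)],\qquad
\gamma_d=\frac{-1+\sqrt{1+4m\alpha M_d^2}}{2mM_d^2}.
\]

\begin{theorem}[Crossover]\label{crossover}
Let $m>0$ and $l_{cr}=\gamma_d\,l_{cr}^*$. For $l\ne l_{cr}$, the minimum in \eqref{I} is attained
at a unique point $(\eta^*,c^*)$.
\begin{enumerate}
\item If $l\le l_{cr}$, then $I=\beta l/l_{cr}^*$. If $l<l_{cr}$, then $(\eta^*,c^*)=(0,0)$.
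\item If $d=1$ and $l>l_{cr}$, then $I=\beta\alpha$ and $(\eta^*,c^*)=(1,0)$.
\item If $d\ge2$, then $0<\gamma_d<\alpha$, and for $l>l_{cr}$,
\[
I<\beta\,(\alpha\wedge l/l_{cr}^*),\qquad 0<\eta^*<1,\qquad v(1-\eta^*)<c^*<\sqrt{2\beta}.
\]
\end{enumerate}
\end{theorem}

\section{Preparations}

From now on $m>0$, except in the proof of part 3 of Theorem~\ref{main}. The letter $\rho$
always denotes a number in $(0,1)$.

Let $\kappa(\dd x)=|x|^{1-d}\dd x$. This measure is locally finite, $\kappa(tA)=t\kappa(A)$, and
$\kappa(B(x,r))=g_d(r,|x|)$. Applying \eqref{intensity} outside a large ball, we get a constant
$C_\rho$ such that
\begin{equation}\label{nu}
\rho\,l\kappa(A)-C_\rho\le\nu(A)\le\rho^{-1}l\kappa(A)+C_\rho
\qquad\text{for all Borel sets }A.
\end{equation}

Let $W$ be a standard Brownian motion in $\R^d$ started at $0$, with law $\bP$ and expectation
$\bE$. From the Gaussian density,
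\begin{equation}\label{gauss1}
\bE\,e^{\rho|W_s|^2/(2s)}=(1-\rho)^{-d/2}\qquad(s>0),
\end{equation}
and, for fixed $u\ge0$ and $L\to\infty$,
\begin{equation}\label{gauss2}
\theta_u(L):=\inf_{|y|\le uL+a}\bP(|W_L-y|\le a)
\ge\frac{\operatorname{vol}B(0,a)}{(2\pi L)^{d/2}}\,e^{-(uL+2a)^2/(2L)}
=e^{-u^2L/2+o(L)}.
\end{equation}

Let $F_s(z)=Ez^{N_s}$, an increasing convex function of $z\in[0,1]$. We use the following
standard facts \cite[Chapter III]{AN1972}. Since $\mu<\infty$, only finitely many particles
are born in a bounded time, and $F$ solves the backward equation
\[
\partial_sF_s=\beta\,\bigl(f(F_s)-F_s\bigr),\qquad F_0(z)=z.
\]
Moreover, $F_s(q)=q$, $F_s(1)=1$, and $F_s(z)\to q$ as $s\to\infty$ for every $z\in[0,1)$.

\begin{lemma}[Slopes]\label{slopes}
We have $F_s'(1)=e^{\beta ms}$. For each fixed $z\in[0,1)$, we have
$F_s'(z)=e^{-\beta\alpha s+o(s)}$ as $s\to\infty$.
\end{lemma}

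\begin{proof}
As $f$ is $C^1$ on $[0,1]$, we may differentiate the backward equation in $z$. This gives
\[
F_s'(z)=\exp\Bigl(\beta\int_0^s\bigl[f'(F_r(z))-1\bigr]\dd r\Bigr).
\]
The integrand equals $m$ if $z=1$, and tends to $-\alpha$ if $z<1$.
\end{proof}

For a fixed locally finite set of trap points, define
\[
V_s(x)=P_x(T>s,\ \Ext^c),\qquad U_s(x)=P_x(\{T>s\}\cup\Ext)=q+V_s(x).
\]
Then $q\le U_s\le1$, $U_s$ is non-increasing in $s$, and $U_0=q$ on $K$.

\begin{lemma}[Comparison]\label{comparison}
For all $s\ge0$, $L>0$ and $x\in\R^d$,
\[
U_{s+L}(x)\le\bE\,F_L\bigl(U_s(x+W_L)\bigr).
\]
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_{N_L}$ be the positions at time $L$, listed in an order that depends only on
the genealogy. On $\{T>s+L\}\cup\Ext$, each of the $N_L$ subtrees starting from these
positions either dies out or avoids $K$ for a time $s$. By the branching property,
\[
U_{s+L}(x)\le E_x\prod_{i=1}^{N_L}U_s(X_i).
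\]
Given $N_L=n\ge1$, the product is at most $\frac1n\sum_iU_s(X_i)^n$ by the
arithmetic--geometric mean inequality, and each $X_i$ has the law of $x+W_L$. So the
conditional mean of the product is at most $\bE[U_s(x+W_L)^n]$. This also holds for $n=0$.
Now average over $n$.
\end{proof}

\section{The speed of BBM}

Let $M(t)=\sup\{|x|:x\in R(t)\}$. The first proposition is the usual first moment estimate,
as in \cite{OCE2017}, and serves for the lower bound in Theorem~\ref{main}. The second one
is the heart of the upper bound.

\begin{proposition}[Confinement]\label{confinement}
If $u>v$, then $P(M(s)>us)\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
The mean number of particles born by time $s$ is
$1+\beta\mu\int_0^se^{\beta mr}\dd r=O(e^{v^2s/2})$. Given the genealogy, the ancestral path of
each is Brownian. By \eqref{gauss1} and Doob's inequality for the submartingale
$(e^{\rho|W_r|^2/(2s)})_{r\le s}$, such a path leaves $\bar B(0,us)$ by time $s$ with probability at
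most $(1-\rho)^{-d/2}e^{-\rho u^2s/2}$. Choose $\rho$ with $\rho u^2>v^2$ and take a union bound.
\end{proof}

\begin{proposition}[Contraction]\label{contraction}
For each $\rho\in(0,1)$ there are $L_0,L_1>0$, not depending on the trap points, such that for
all $L\ge L_1$, $s\ge0$ and $x\in\R^d$,
\begin{equation}\label{key}
V_{s+L}(x)\le e^{-\rho\beta\alpha L}\,\bE\,V_s(x+W_L)
+\bP\Bigl(B\bigl(x+W_L,\ \rho v(s-L_0)\bigr)\text{ is vacant}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
\underline{The fixed point $1$.} Put $u=\rho v$, so that $u^2/2<\beta m$. By \eqref{gauss2} and
Lemma~\ref{slopes}, we can fix $L_0$ such that $\theta:=\theta_u(L_0)$ satisfies
$\theta F_{L_0}'(1)>1$. We can then fix $z\in[q,1)$ so close to $1$ that
\[
\theta\,\bigl(1-F_{L_0}(z)\bigr)\ge1-z .
\]
Let $x_0$ be a trap point and $D_k=\bar B(x_0,a+kuL_0)$. We show by induction that
$U_{kL_0}\le z$ on $D_k$. For $k=0$ this holds because $D_0\subset K$. If $x\in D_{k+1}$, then $D_k$
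contains a ball $\bar B(x+y,a)$ with $|y|\le uL_0+a$, so $\bP(x+W_{L_0}\in D_k)\ge\theta$. By
Lemma~\ref{comparison} and the induction hypothesis,
\[
1-U_{(k+1)L_0}(x)\ge\theta\,\bigl(1-F_{L_0}(z)\bigr)\ge1-z,
\]
as required. Taking $k=\lfloor s/L_0\rfloor$ and using monotonicity in $s$, we conclude that
\begin{equation}\label{reach}
U_s(x)\le z\quad\text{unless }B\bigl(x,u(s-L_0)\bigr)\text{ is vacant}.
\end{equation}

\underline{The fixed point $q$.} By Lemma~\ref{slopes}, there is $L_1$ such that
$F_L'(z)\le e^{-\rho\beta\alpha L}$ for $L\ge L_1$. Since $F_L$ is convex and $F_L(q)=q$, we have
\[
F_L(U_s)-q\le F_L'(z)\,(U_s-q)\le e^{-\rho\beta\alpha L}\,V_s
\]
at every point where $U_s\le z$. At the other points we use $F_L(U_s)-q\le1$. Now subtract $q$
from both sides in Lemma~\ref{comparison} and apply \eqref{reach}.
\end{proof}

The speed theorem of \cite{OCE2017} follows at once. It is not used in the sequel.

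\begin{theorem}[Conditional speed of BBM]\label{speed}
If $m>0$, then $M(t)/t\to\sqrt{2\beta m}$ in $P(\,\cdot\mid\Ext^c)$-probability as $t\to\infty$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{confinement}. For the lower bound, let $0<u<v$, choose
$\rho>u/v$, and place a single trap point at $(ut+2a)\ue$. Then
$P(M(t)\le ut,\ \Ext^c)\le V_t(0)$. In \eqref{key} with $x=0$ and $s=t-L$, the last term tends
to $0$ as $t\to\infty$. Hence $\limsup_tV_t(0)\le e^{-\rho\beta\alpha L}$, and we let $L\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In part 3 we have $\tau<\infty$ almost surely, and no trap is hit from time $\tau$ on. Thus
$\{T>t\}$ decreases to $\{T=\infty\}$, which equals $\{T>\tau\}$ almost surely. The total range
is almost surely bounded, so for some $D$ it lies in $B(0,D)$ with positive probability.
Independently, $B(0,D+2a)$ is vacant with positive probability. This proves part 3.

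If $\lambda(0)=0$, then $m>0$ and $q=0$. So parts 1 and 2 both follow once we show, for $m>0$,
that
\[
p(t):=\ann(T>t,\ \Ext^c)=\mathbb{E}V_t(0)
\quad\text{satisfies}\quad\lim_{t\to\infty}\frac1t\log p(t)=-I .
\]

\subsection{Proof of the lower bound}

Fix $(\eta,c)$ with $G(\eta,c)<\infty$. If $d=1$, we need only consider $c=0$, because
$g_1(r,c)=2r$. Put $w=c/\eta$, with $w=0$ if $\eta=0$. Let $S$ be the union of the segment
$[0,c\ue]$ and the ball $\bar B(c\ue,v(1-\eta))$, and let $S_\varepsilon$ be its closed
$\varepsilon$-neighborhood. The segment has Lebesgue measure zero, so
\begin{equation}\label{shrink}
\kappa(S_\varepsilon)\downarrow\kappa(S)=g_d\bigl(v(1-\eta),c\bigr)
\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}

Fix $\varepsilon>0$. Call a time interval of length $L$, at the start of which there is a single
particle at some point $x$, \emph{good} if
\begin{enumerate}
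\item at its end there is again a single particle, and it lies in $\bar B(x+wL\ue,a)$;
\item no particle leaves $B(x,D)$ during the interval.
\end{enumerate}
Since $P(N_L=1)=F_L'(0)$, Lemma~\ref{slopes} and \eqref{gauss2} show that the first condition
has probability at least $F_L'(0)\theta_w(L)\ge e^{-(\beta\alpha+w^2/2)L+o(L)}$. For fixed $L$, the
probability of the second tends to $1$ as $D\to\infty$. We may therefore fix $L\ge a/\varepsilon$,
and then $D$, so that an interval is good with probability at least
$e^{-(\beta\alpha+w^2/2+\varepsilon)L}$.

Let $n=\lfloor\eta t/L\rfloor$. Let $H_t\subset\Ext^c$ be the event that the first $n$ intervals of
length $L$ are good, and that the subtree of the single particle present at time $nL$ never
dies out and stays within distance $(v(1-\eta)+\varepsilon)t$ of its root up to time $t$. For large
$t$ we have $t-nL\le(1-\eta+\varepsilon/(2v))t$. So by Proposition~\ref{confinement}, the subtree does
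what is required with probability tending to $1-q$. By the Markov property, for large $t$,
\[
P(H_t)\ge\frac{1-q}{2}\exp\Bigl[-\Bigl(\beta\alpha\eta+\frac{c^2}{2\eta}+\varepsilon\Bigr)t\Bigr].
\]

On $H_t$, the particle present at time $jL$, $j\le n$, is within distance $ja\le\varepsilon t$ of the
point $jwL\ue\in[0,ct\ue]$. Also $|nwL-ct|\le wL$. Hence $R(t)$ lies within distance
$2\varepsilon t+D+wL$ of $tS$. For large $t$, it follows that $T>t$ whenever $H_t$ occurs and
$tS_{3\varepsilon}$ is vacant. By \eqref{nu},
\[
p(t)\ge P(H_t)\exp\bigl[-\rho^{-1}l\kappa(S_{3\varepsilon})\,t-C_\rho\bigr].
\]
Let $t\to\infty$, and then let $\varepsilon\downarrow0$ and $\rho\uparrow1$. By \eqref{shrink}, we get
$\liminf_t\frac1t\log p(t)\ge-G(\eta,c)$. Optimizing over $(\eta,c)$ gives the lower bound.

\subsection{Proof of the upper bound}

We first write the definition of $I$ in homogeneous form: for $s>0$, $r\ge0$ and $x\in\R^d$,
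\begin{equation}\label{homog}
\beta\alpha s+\frac{|x|^2}{2s}+l\kappa\bigl(B(x,vr)\bigr)
=(s+r)\,G\Bigl(\frac{s}{s+r},\frac{|x|}{s+r}\Bigr)\ge(s+r)\,I .
\end{equation}
The restriction on $c$ in \eqref{I} does not matter here, since $c>\sqrt{2\beta}$ implies
$G(\eta,c)>\beta\ge\beta\alpha=G(1,0)\ge I$.

Fix $\rho$, take $L_0$ and $L=L_1$ from Proposition~\ref{contraction}, and put
$\delta=e^{-\rho\beta\alpha L}$. For $t\ge L$ and $0\le k\le n:=\lfloor t/L\rfloor$, let
\[
p_k=\mathbb{E}\,\bE\,V_{t-kL}(W_{kL}),\qquad r_k=\rho\,(t-kL-L_0)^+,\qquad
b_k=\bE\,e^{-\nu(B(W_{kL},\,vr_k))}.
\]
For $1\le k\le n$, apply \eqref{key} with $s=t-kL$, and average over the traps and over $x$
distributed as $W_{(k-1)L}$. This gives $p_{k-1}\le\delta p_k+b_k$. Since $p_0=p(t)$ and $p_n\le1$,
\begin{equation}\label{sum}
p(t)\le\delta^n+\delta^{-1}\sum_{k=1}^n\delta^kb_k .
\end{equation}
By \eqref{nu}, \eqref{homog} and the inequality $kL+r_k\ge\rho(t-L_0)$, for every $x$,
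\[
\rho\beta\alpha kL+\nu\bigl(B(x,vr_k)\bigr)\ge\rho^2I\,(t-L_0)-\frac{\rho|x|^2}{2kL}-C_\rho .
\]
Put $x=W_{kL}$ and use \eqref{gauss1} to obtain
\[
\delta^kb_k\le e^{C_\rho}(1-\rho)^{-d/2}\,e^{-\rho^2I(t-L_0)},\qquad1\le k\le n.
\]
Also $\delta^n\le e^{-\rho^2I(t-L)}$, because $I\le\beta\alpha$. Thus \eqref{sum} gives
$p(t)=O(te^{-\rho^2It})$. Letting $\rho\uparrow1$, we conclude that
$\limsup_t\frac1t\log p(t)\le-I$. \qed

\section{Proof of Theorem~\ref{crossover}}

Put $\xi=l/l_{cr}^*$, $J_0=ls_dv=\beta\xi$ and $J_1=J_0\wedge\beta\alpha$. Since $g_d(r,0)=s_dr$,
\begin{equation}\label{edge}
G(\eta,0)=\beta\alpha\eta+J_0(1-\eta).
\end{equation}
If $d=1$, then $g_1(r,c)$ does not depend on $c$. So every minimizer has $c=0$, and all the
claims follow from \eqref{edge}.

Let $d\ge2$. In polar coordinates,
\[
g_d(R,1)=\int_0^R\varphi(1/r)\,\dd r,\qquad\text{where}\quad
\varphi(b)=\int_{|\omega|=1}\frac{\dd\omega}{|\omega+b\ue|^{d-1}} .
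\]
On $(1,\infty)$ the last integrand is strictly decreasing in $b$, and $\varphi$ decreases
continuously from $\varphi(1)=\infty$ to $0$. On $(0,1)$ we have $\varphi>s_d$, because
$|\omega+b\ue|=|\ue+b\omega|$ and $|x|^{1-d}$ is strictly subharmonic away from the origin (its
Laplacian is $(d-1)|x|^{-1-d}$). Consequently, for $0<J\le J_0$, the function
\[
\psi_J(R)=JR/v-l\,g_d(R,1),\qquad R\ge0,
\]
increases strictly from $0$ up to a point $R_J\in(0,1)$, and decreases strictly afterwards. In
particular $0<M_d<\infty$, since $\max\psi_{J_0}=2ls_dmM_d=v\xi M_d$.

For $0\le J\le J_1$, put $y_J=\sqrt{2(\beta\alpha-J)}$ and $\Phi(J)=y_J-\max\psi_J$. The maximum may be
taken over $[0,1]$, so $\Phi$ is continuous, and $\Phi(0)>0$. For $\eta,c>0$, we use
$g_d(r,c)=c\,g_d(r/c,1)$ and complete the square to get
\begin{equation}\label{square}
G(\eta,c)-J=\frac{(c-y_J\eta)^2}{2\eta}
+c\Bigl[y_J-\psi_J\Bigl(\frac{v(1-\eta)}{c}\Bigr)\Bigr]\ge c\,\Phi(J).
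\end{equation}
The number $\gamma_d$ is the positive root of $mM_d^2\gamma^2+\gamma=\alpha$, so $0<\gamma_d<\alpha$. When
$\xi\le\alpha$, we have $J_1=J_0$, and
\begin{equation}\label{sign}
\Phi(J_0)=\sqrt{2\beta}\,\bigl(\sqrt{\alpha-\xi}-\sqrt m\,M_d\,\xi\bigr)
\quad\text{has the sign of }\gamma_d-\xi .
\end{equation}

Suppose that $l\le l_{cr}$, that is, $\xi\le\gamma_d$. Then $J_0<\beta\alpha$ and $\Phi(J_0)\ge0$. By
\eqref{edge} and \eqref{square}, $I=G(0,0)=J_0$. If $l<l_{cr}$, then $\Phi(J_0)>0$, and there is no
other minimizer.

Suppose that $l>l_{cr}$. Then $\Phi(J_1)<0$. Indeed, this follows from \eqref{sign} if $\xi\le\alpha$,
and from $y_{J_1}=0$ if $\xi>\alpha$. Hence $\Phi(J)=0$ for some $J\in(0,J_1)$. By \eqref{edge} and
\eqref{square}, $G\ge J$ everywhere, with equality exactly when $c=y_J\eta>0$ and
$v(1-\eta)=cR_J$. These equations have the unique solution
\[
\eta^*=\frac{v}{v+y_JR_J}\in(0,1),\qquad c^*=y_J\eta^*\in(0,\sqrt{2\beta}).
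\]
Therefore $I=J<J_1$, and $v(1-\eta^*)=c^*R_J<c^*$. \qed

\end{document}
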